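# A short proof of the classification of compact three-dimensional Heterotic solitons with parallel torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroianu, Pino Carmona and Shahbazi proved that a non-trivial compact three-dimensional Heterotic soliton with non-zero parallel torsion is hyperbolic or a quotient of the Heisenberg group, and they determined which metrics occur. We give a short, self-contained proof of their full result. The argument also shows that for skew-symmetric torsion the classification is local.

## 1. Introduction

Let $M$ be a connected oriented three-manifold, closed except in Section 6, and fix $\kappa>0$. A metric $g$ has Levi-Civita connection $\nabla$, Ricci tensor $\mathrm{Ric}$ and scalar curvature $s$. We identify vectors with 1-forms, bilinear forms with endomorphisms, and scalars with multiples of the identity. Frames $e_1,e_2,e_3$ are positive and orthonormal.

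A *Heterotic soliton* [1, Definition 3.1] consists of a metric $g$, a closed 1-form $\varphi$, a 3-form $H=h\,\mathrm{vol}_g$, and a metric connection $D$ on $TM$ with curvature $R_{X,Y}=[D_X,D_Y]-D_{[X,Y]}$. In dimension three the defining equations are

$$\mathrm{Ric}+\nabla\varphi-\tfrac12h^2+\kappa\,R\circ R=0,\tag{E}$$

$$dh=h\varphi,\tag{M}$$

$$d_D^*R+\varphi\lrcorner R=0,\tag{YM}$$

$$-\operatorname{div}\varphi+|\varphi|^2-h^2+\kappa|R|^2=0.\tag{D}$$

Here
$$(R\circ R)(X,Y)=\tfrac12\sum_{i,j}\langle R_{X,e_i}e_j,R_{Y,e_i}e_j\rangle,\qquad |R|^2=\tfrac12\operatorname{tr}(R\circ R).$$
We need (YM) only for connections whose torsion has no vectorial part. For these, $d_D^*R=-\sum_ie_i\lrcorner D_{e_i}R$, where $D$ acts on all arguments of $R$, as in [1, proof of Proposition 6.1].

A soliton is *non-trivial* if $h\not\equiv0$. Its torsion $T$ is that of $D$, and is *parallel* if $DT=0$. We call $g$ *hyperbolic* if it has constant negative curvature. We call it *Heisenberg* if its universal cover is isometric to the Heisenberg group with a left-invariant metric.

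**Theorem** (Moroianu–Pino Carmona–Shahbazi [1, Theorems 5.8 and 6.6]). *Consider non-trivial Heterotic solitons on $M$ with non-zero parallel torsion.*

**(a)** *Every such soliton has $\varphi=0$ and $h^2=-2s$, and its metric is Heisenberg or hyperbolic.*

**(b)** *A metric belongs to such a soliton with torsion that is not totally skew-symmetric if and only if it is Heisenberg. The connection $D$ is then reducible and non-flat.*

**(c)** *A metric belongs to such a soliton with totally skew-symmetric torsion if and only if it is Heisenberg with $\kappa s=-\frac12$, or hyperbolic with $-24<\kappa s<0$.*

In particular, $-24<\kappa s<0$ whenever the metric is hyperbolic or the torsion is skew-symmetric [1, Corollaries 1.1 and 1.2].

**Previous work.** To my knowledge, the only previous proof is that of [1]. The same two geometries had appeared in the classification of "strong" solitons in [3], where the torsion is tied to $H$. The sequel [2] studies vanishing torsion, which the Theorem excludes and which we do not treat.

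The proof in [1] splits according to the type of the torsion.

- For non-skew torsion, it Lie-differentiates the system along a Killing field and integrates the resulting elliptic equation.
- For skew torsion, it expands the system in terms of $\mathrm{Ric}$ and combines the trace, a contraction and the divergence of (YM) to obtain $\varphi=0$. It then solves (YM) for the derivative of a Ricci eigenvector.

The Heisenberg group arises in both branches and is identified by quoting [3].

**What is new.** We split instead according to whether $D$ preserves a line field, so each geometry arises once. Three short arguments replace the computations above.

1. If $D$ preserves a line field, one component of (E), read at the maximum and minimum of $h^2$, shows that $h$ is constant.
2. Otherwise, (YM) is a Codazzi equation for $D$. The Bianchi identity for $D$ puts $\varphi$ in the kernel of the curvature operator, and one differentiation leads to $\varphi=0$.
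3. The curvature operator is then a Codazzi tensor satisfying a quadratic equation with constant coefficients. It is therefore parallel, and hence scalar.

No result of [1–3] is used. The local statement in Section 6 also appears to be new.

Some ingredients have precedents. The normal form of the torsion and the formulas of Lemma 1 are in [1], and are reproved here. The idea of differentiating (YM) and contracting it with $\varphi$ also comes from [1]. Argument 3 adapts a classical fact about Levi-Civita Codazzi tensors [4, Chapter 16], which [2, Proposition 2.4] applies to vanishing torsion.

## 2. The equations in terms of the cross product

Define endomorphisms $A$ and $F$ of $TM$ by
$$D_XY=\nabla_XY+AX\times Y,\qquad R_{X,Y}Z=F(X\times Y)\times Z .$$
The cross product is parallel for every metric connection. The torsion is
$$T(X,Y)=AX\times Y+X\times AY=(\operatorname{tr}A-A^*)(X\times Y).\tag{1}$$
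So $T$ determines $A$. The torsion is parallel if and only if $DA=0$, and it is totally skew-symmetric if and only if $A$ is scalar. For $D=\nabla$, the operator $F$ is the Einstein tensor $G=\mathrm{Ric}-\frac s2$; this is the usual formula for the curvature of a three-manifold.

Consider a non-trivial soliton. Locally $\varphi=dv$, and (M) says that $he^{-v}$ is constant. Hence $h$ vanishes nowhere, and $\varphi=du$ with $u=\log|h|$.

In any frame, $(R\circ R)(e_1,e_1)=|Fe_2|^2+|Fe_3|^2$. Thus $R\circ R=|F|^2-F^*F$ and $|R|^2=|F|^2$. Writing $\Delta=\operatorname{tr}\nabla^2$, equations (E) and (D) become
$$\nabla^2u=\tfrac12h^2-\mathrm{Ric}-\kappa\,(|F|^2-F^*F),\tag{2}$$
$$\kappa|F|^2=h^2+\Delta u-|\varphi|^2.\tag{3}$$
Substituting (3) into the trace of (2) gives
$$s=-\tfrac12h^2-3\Delta u+2|\varphi|^2.\tag{4}$$
By (3) and (4),
$$F\ne0\ \text{ and }\ s<0\quad\text{at every minimum point of }u.\tag{5}$$

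Put $B=e^{-u}F$. Equation (YM) reads $\sum_i(D_{e_i}B)(e_i\times X)=0$ for all $X$. For $X=e_3$ this says $(D_{e_1}B)e_2=(D_{e_2}B)e_1$. So (YM) is the Codazzi equation
$$(D_XB)Y=(D_YB)X.\tag{6}$$

We need the curvature of one family of connections. Let $L\subset TM$ be a line field, with orthogonal projection $\Pi$ and local unit section $\xi$. For constants $\alpha,\gamma$, let $D^{\alpha,\gamma}$ be the connection with $A=\alpha+\gamma\Pi$. Since $\Pi X\times\xi=0$, the derivative $D^{\alpha,\gamma}\xi$ does not depend on $\gamma$. If it vanishes, we call $L$ *$\alpha$-parallel*. In that case $D^{\alpha,\gamma}$ has parallel torsion for every $\gamma$.

**Lemma 1.** *If $A=\alpha$ is a constant scalar, then $F=G+\alpha^2$. If $L$ is $\alpha$-parallel and $D=D^{\alpha,\gamma}$, then*
$$F=G+\alpha^2+2\alpha\gamma\,\Pi=\left(3\alpha^2+2\alpha\gamma-\tfrac s2\right)\Pi,\qquad \mathrm{Ric}(\xi,\xi)=2\alpha^2.\tag{7}$$

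*Proof.* When $DA=0$, computing the curvature of $\nabla_X=D_X-AX\times(\cdot)$ gives
$$G(X\times Y)=F(X\times Y)-A\,T(X,Y)+AX\times AY.$$
If $Ae_i=a_ie_i$, this says $(F-G)e_3=\big(a_3(a_1+a_2)-a_1a_2\big)e_3$, and cyclically. Taking $(a_1,a_2,a_3)=(\alpha,\alpha,\alpha+\gamma)$ gives the first equality in (7), and $\gamma=0$ gives the scalar case. In particular $F$ is symmetric.

If $D\xi=0$, then $R_{X,Y}\xi=0$, so $F$ takes values in $L$. Being symmetric, $F$ equals $(\operatorname{tr}F)\Pi$. This is the second equality, because $\operatorname{tr}G=-\frac s2$. Its $(\xi,\xi)$-component is $\mathrm{Ric}(\xi,\xi)=2\alpha^2$. ∎

**Lemma 2.** *The metric $g$ is Heisenberg if and only if, for some constant $\alpha\neq0$, it has an $\alpha$-parallel line field and $s=-2\alpha^2$.*

*Proof.* Given such a line field, consider $D^{\alpha,-2\alpha}$ (the Tanaka–Webster connection). It is flat by (7), and its torsion is $2\alpha\,\Pi(X\times Y)$ by (1). So the universal cover has a parallel frame with $e_3\in L$. Since $[e_i,e_j]=-T(e_i,e_j)$,
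$$[e_1,e_2]=-2\alpha e_3,\qquad[e_1,e_3]=[e_2,e_3]=0.\tag{8}$$
Constant combinations of the $e_i$ have constant length, so they are complete. A finite-dimensional Lie algebra of complete vector fields integrates to a right action of its simply connected group [5]. Here that group is the Heisenberg group. The orbits are open, so the action is transitive. An orbit map is then a covering, hence a diffeomorphism, and it identifies the $e_i$ with left-invariant fields.

Conversely, a left-invariant metric on the Heisenberg group has a frame satisfying (8) with $\alpha\ne0$: take $e_3$ in the centre, and put $L=\mathbb Re_3$. The flat connection making this frame parallel has torsion $2\alpha\,\Pi(X\times Y)$, so it is $D^{\alpha,-2\alpha}$. Thus $L$ is $\alpha$-parallel, and (7) gives
$$s=-2\alpha^2,\qquad\mathrm{Ric}=-2\alpha^2+4\alpha^2\Pi.\tag{9}$$
As an eigenspace of $\mathrm{Ric}$, the line field $L$ descends to $M$. ∎

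In Sections 3 and 4 we fix a non-trivial soliton with $A\neq0$ and $DA=0$.

## 3. If $D$ preserves a line field, then $g$ is Heisenberg

Passing to a double cover if necessary, choose a unit vector field $\xi$ with $D\xi=0$. Put $J=\xi\times(\cdot)$ and $\Pi=\xi\otimes\xi$.

Each $R_{X,Y}$ kills $\xi$, so it is a multiple of $J$. It also commutes with the parallel tensor $A$. By (5), $R\neq0$ at some point. There $A$ commutes with $J$, so
$$A=\alpha+\beta J+\gamma\Pi .$$
Since $A$, $J$ and $\Pi$ are parallel, this holds everywhere with constant coefficients. Now $\nabla\xi=JA$ has trace $-2\beta$, so $\beta=0$ by the divergence theorem. Thus $D=D^{\alpha,\gamma}$.

By (7), $|F|^2=|F\xi|^2$, and the $(\xi,\xi)$-component of (2) is
$$\nabla^2u(\xi,\xi)=\tfrac12h^2-2\alpha^2.\tag{10}$$
At a maximum of $u$ this gives $\max h^2\le4\alpha^2$. At a minimum it gives $\min h^2\ge4\alpha^2$. Hence $h^2=4\alpha^2$, so $\alpha\ne0$ and $\varphi=0$. By (4), $s=-2\alpha^2$, and $g$ is Heisenberg by Lemma 2.

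Finally, (7) gives $F=2\alpha(2\alpha+\gamma)\Pi$, so (3) becomes
$$\kappa(2\alpha+\gamma)^2=1.\tag{11}$$
If the torsion is skew-symmetric, then $\gamma=0$ and $\kappa s=-2\kappa\alpha^2=-\frac12$.

## 4. If $D$ preserves no line field, then $g$ is hyperbolic

In this case every $D$-parallel endomorphism of $TM$ is a constant scalar. Indeed, it has a constant real eigenvalue. If the eigenbundle had rank one or two, then it or its orthogonal complement would be a parallel line field.

In particular $A=\alpha\neq0$, so $T(X,Y)=2\alpha\,X\times Y$. By Lemma 1, $F=\mathrm{Ric}-\frac s2+\alpha^2$ is symmetric, and (2) reads
$$\nabla^2u=\kappa F^2-F+c,\qquad c=\alpha^2+\tfrac12(h^2-s)-\kappa|F|^2.\tag{12}$$

**Step 1: $F\varphi=0$.** Let $d^D$ be the usual exterior covariant derivative on $TM$-valued forms. View $B$ as a $TM$-valued 1-form, and the curvature as the $TM$-valued 2-form $\Omega(X,Y)=F(X\times Y)$. By (6),
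$$(d^DB)(X,Y)=(D_XB)Y-(D_YB)X+B\,T(X,Y)=2\alpha e^{-u}\,\Omega(X,Y).$$
Apply $d^D$ again and evaluate on $(e_1,e_2,e_3)$. The left side gives
$$\sum_{\rm cyclic}R_{e_1,e_2}Be_3=e^{-u}\sum_iFe_i\times Fe_i=0 .$$
By the Bianchi identity $d^D\Omega=0$, the right side gives
$$-2\alpha e^{-u}(\varphi\wedge\Omega)(e_1,e_2,e_3)=-2\alpha e^{-u}F\varphi .$$
Hence $F\varphi=0$.

**Step 2: $\varphi=0$.** Put $K=\varphi\times(\cdot)$, so that $D\varphi=\nabla^2u-\alpha K$. Differentiating $B\varphi=0$ and using (6) gives
$$\alpha BK=D_\varphi B+B\,\nabla^2u .$$
The right side is symmetric, since $B$ commutes with $\nabla^2u$ by (12). On the other hand $K$ is skew, and $K^2=\varphi\otimes\varphi-|\varphi|^2$. Therefore
$$0=\operatorname{tr}\big((BK)K\big)=-|\varphi|^2\operatorname{tr}B=\tfrac12e^{-u}|\varphi|^2\,(s-6\alpha^2).\tag{13}$$
So $du=0$ on the open set $\{s<0\}$, which by (5) contains every minimum point of $u$. The set where $u$ attains its minimum is thus open, closed and non-empty. Hence $u$ is constant.

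**Step 3: $DF=0$.** By (3) and (4), $c$ is now constant. Put $S=2\kappa F-1$. By (12), $S^2$ is the constant scalar $1-4\kappa c$. If this constant is zero, then $S=0$ because $S$ is symmetric, and we are done.

Otherwise the eigenvalues of $S$ lie in $\{\lambda,-\lambda\}$ for some $\lambda\neq0$. The tensor
$$C(X,Y,Z)=\langle(D_XS)Y,Z\rangle$$
is totally symmetric by (6). Since $S^2$ is constant, $D_XS$ anticommutes with $S$. Hence $C$ vanishes whenever two of its arguments lie in the same eigenspace. Among any three eigenvectors, two do. So $C=0$, that is, $DF=0$.

**Conclusion.** Being parallel, $F$ is scalar, so $g$ is Einstein. By (4), $s=-\frac12h^2<0$, so $g$ is hyperbolic. Then $F=\alpha^2-\frac s6$, and (3) becomes
$$\kappa\,(6\alpha^2-s)^2=-24s.\tag{14}$$
For fixed $s<0$, the left side ranges over $(\kappa s^2,\infty)$ as $\alpha$ ranges over the non-zero reals. So (14) has a solution $\alpha\ne0$ exactly when $-24<\kappa s<0$.

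Sections 3 and 4 prove (a) and the "only if" parts of (b) and (c). Non-skew torsion occurs only in Section 3, where $D$ is reducible and non-flat.

## 5. Existence

Take $\varphi=0$ and $h=\sqrt{-2s}$. In both cases below, $h$ is constant and $A$ and $F$ are symmetric and parallel. So (M) and (6) hold, and only (2) and (3) need checking.

*Heisenberg metrics.* Take $\alpha$ and $L$ from Lemma 2, and let $D=D^{\alpha,\gamma}$ with $\gamma=-2\alpha\pm\kappa^{-1/2}$. By (7), $F=\pm2\alpha\kappa^{-1/2}\,\Pi$. Thus $\kappa|F|^2=4\alpha^2=h^2$, which is (3). By (9), the right side of (2) is
$$2\alpha^2-(-2\alpha^2+4\alpha^2\Pi)-4\alpha^2(1-\Pi)=0 .$$
At least one of the two values of $\gamma$ is non-zero, and it gives non-skew torsion. If $\kappa s=-\frac12$, the other value is zero, and it gives non-zero skew-symmetric torsion.

*Hyperbolic metrics with $-24<\kappa s<0$.* Take $A=\alpha\neq0$ solving (14). Then $F$ is scalar and $\kappa|F|^2=-2s=h^2$, which is (3). The right side of (2) is $-s-\frac s3-\frac23(-2s)=0$.

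This completes the proof of the Theorem. ∎

**Remark.** Non-triviality is automatic in (c). If $h\equiv0$, integrating (D) gives $\varphi=0$ and $F=0$, and then (E) gives $G=0$. For $A=\alpha$, Lemma 1 now forces $\alpha=0$. In (a) and (b) non-triviality is needed: a flat torus with $h=0$, $\varphi=0$ and $D=D^{0,1}$, for a constant line field, is a trivial soliton with non-zero parallel torsion.

## 6. A by-product: skew-symmetric torsion without compactness

This section is not needed for the Theorem.

**Proposition.** *On any connected oriented three-manifold, complete or not, a non-trivial soliton with non-zero parallel skew-symmetric torsion has $\varphi=0$. Its metric is either hyperbolic with $-24<\kappa s<0$, or locally isometric to a left-invariant metric on the Heisenberg group with $\kappa s=-\frac12$.*

*Proof.* Here $A=\alpha\ne0$, and (12), Step 1 and (13) use nothing else. Suppose that the open set $U=\{\varphi\neq0\}$ is non-empty. On $U$ we have $F\varphi=0$ and $\operatorname{tr}F=0$, so $F$ has eigenvalues $0,f,-f$ and $\operatorname{tr}F^3=0$. Since $F=G+\alpha^2$ is divergence-free, (12) gives
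$$0=\operatorname{div}(F\varphi)=\operatorname{tr}(F\,\nabla^2u)=-|F|^2 .$$
Thus $F=0$ and $\mathrm{Ric}=2\alpha^2$ on $U$. Equations (2) and (3) become
$$\nabla^2u=\tfrac12h^2-2\alpha^2,\qquad|\varphi|^2=\tfrac52h^2-6\alpha^2 .$$
Differentiating the second and using the first gives $(h^2-4\alpha^2)\varphi=5h^2\varphi$, which is impossible. Hence $\varphi=0$, and Step 3 gives $DF=0$.

If $F$ is scalar, the conclusion of Section 4 applies. Otherwise $F$ has an eigenbundle of rank one, which is $\alpha$-parallel. Since $u$ is constant, (10) gives $h^2=4\alpha^2$. Then (4) and (11), with $\gamma=0$, give $s=-2\alpha^2=-\frac1{2\kappa}$. As in Lemma 2, there are local orthonormal frames satisfying (8), so $g$ is locally a left-invariant metric on the Heisenberg group. ∎
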